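\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the SILT of the $(\alpha,d,\beta)$-superprocess]
{Self-intersection local time of the $(\alpha,d,\beta)$-superprocess:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mytnik and Villa on the
self-intersection local time of the $(\alpha,d,\beta)$-superprocess, its
renormalized version, and their Tanaka-like formulae. It rests on one second
moment bound and the Cauchy--Schwarz inequality. One assertion of the original
theorem, that the renormalized approximations converge uniformly in time, is
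shown to be false and is replaced by convergence at every time.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The aim of this paper is to construct, by elementary means, the
self-intersection local time (SILT) of the $(\alpha,d,\beta)$-superprocess
with $0<\alpha\le2$ and $0<\beta<1$. We begin with notation. We write
$\nu(\varphi)=\int\varphi\,d\nu$, and $\|\cdot\|_2$ is the norm of $L^2(\R^d)$.
By $\mathcal C_0^2$ we denote the separable Banach space of $C^2$ functions on
$\R^d$ whose derivatives of order $0$, $1$ and $2$ vanish at infinity. The
letter $c$ stands for constants in $(0,\infty)$, not always the same.
Throughout,
\[
q=1+\beta,\qquad \rho=d/\alpha .
\]
Let $\Delta_\alpha$, $S_t$ and $p_t$ be the generator, semigroup and density of
the rotationally symmetric $\alpha$-stable process (Brownian motion if
$\alpha=2$). The density is strictly positive, belongs to $\mathcal C_0^2$, and
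satisfies $p_t(x)=t^{-\rho}p_1(t^{-1/\alpha}x)$. For a finite measure $\nu$ we
let $S_t\nu$ be the function $p_t*\nu$.

The $(\alpha,d,\beta)$-superprocess $X$ takes values in the finite measures on
$\R^d$. It is c\`adl\`ag for the weak topology, is strong Markov with respect
to a filtration $(\mathcal F_t)$ satisfying the usual conditions, and for
bounded measurable $\varphi\ge0$ its law is given by
\[
E\big[e^{-X_t(\varphi)}\,\big|\,X_0=\mu\big]=e^{-\mu(v_t)},\qquad
v_t=S_t\varphi-\int_0^tS_{t-s}(v_s^{1+\beta})\,ds .
\]
We need only the following standard facts about it; see
\cite[Section 6.1]{Da}, and also \cite[Lemma 1.6]{FMW}. First,
\begin{equation}\label{mean}
E[X_t(\varphi)\mid X_0=\mu]=\mu(S_t\varphi),
\end{equation}
and the martingale $X_t(1)$ has finite moments of all orders less than $q$. In
particular $\sup_{t\le T}X_t(1)$ is integrable. Second, every jump of $X$ has
the form $\Delta X_s=r\delta_x$ with $r>0$, and the point measure $N$ of the
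triples $(s,x,r)$ has compensator
\begin{equation}\label{comp}
\hat N(ds,dx,dr)=\eta\,r^{-2-\beta}\,dr\,X_s(dx)\,ds,\qquad
\eta=\frac{\beta(1+\beta)}{\Gamma(1-\beta)} .
\end{equation}
Third, if integration against the martingale measure $M$ is defined by
\[
M_t(f)=\int_0^t\!\!\int_{\R^d}f_s(x)\,M(ds,dx)
=\int_0^t\!\!\int_{\R^d}\!\int_0^\infty rf_s(x)\,(N-\hat N)(ds,dx,dr),
\]
then $X$ solves the martingale problem
\begin{equation}\label{mp}
X_t(\varphi)=\mu(\varphi)+\int_0^tX_s(\Delta_\alpha\varphi)\,ds+M_t(\varphi),
\qquad\varphi\in\mathcal C_0^2 .
\end{equation}

Formally, the SILT is the integral of $\delta(x-y)$ against
$X_s(dx)X_t(dy)\,ds\,dt$. For finite variance branching ($\beta=1$) it was
constructed by Dynkin \cite{D}. Rosen \cite{R} treated the dimensions in which
the time diagonal forces a renormalization, and Adler and Lewin \cite{AL}
obtained a Tanaka-like formula. The case $\beta<1$ is due to Mytnik and Villa
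\cite{MV}, whose proof is the only earlier one known to us.

As in \cite{MV}, fix $\lambda>0$, put
$G^{\lambda,\eps}=\int_\eps^\infty e^{-\lambda u}p_u\,du$ and
$G^\lambda=G^{\lambda,0}$, and for $\eps>0$ define the approximating SILT and
its renormalization by
\begin{align*}
\gamma_{X,\eps}(T)&=\int_0^T\!\!\int_0^t\!\int_{\R^{2d}}
p_\eps(x-y)\,X_s(dx)X_t(dy)\,ds\,dt,\\
\tilde\gamma_{X,\eps}(T)&=\gamma_{X,\eps}(T)
-e^{\lambda\eps}\int_0^TX_s(G^{\lambda,\eps}*X_s)\,ds .
\end{align*}
We state the results in terms of the occupation measure and its potentials,
\[
L_t=\int_0^tX_s\,ds,\qquad
F^\eps_t=G^{\lambda,\eps}*L_t=\int_\eps^\infty e^{-\lambda u}S_uL_t\,du,
\qquad F_t=F^0_t .
\]
Thus $F_t(y)=\int_0^t\int G^\lambda(x-y)X_s(dx)\,ds$.

\begin{theorem}\label{main}
Let $X_0=\mu=h(x)\,dx$, where $h\in L^1(\R^d)\cap L^2(\R^d)$. This includes
every bounded integrable density.
\begin{itemize}
\item[\textbf{(a)}] If $d/2<\alpha$, there is a continuous process $\gamma_X$
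such that, for every $T>0$,
\[
\lim_{\eps\downarrow0}\ \sup_{t\le T}|\gamma_{X,\eps}(t)-\gamma_X(t)|=0
\quad\text{a.s.}
\]
For all $\lambda,T>0$, almost surely,
\begin{equation}\label{tanaka}
\gamma_X(T)=\lambda\int_0^TX_t(F_t)\,dt-X_T(F_T)
+\int_0^TX_s(G^\lambda*X_s)\,ds+M_T(F).
\end{equation}

\item[\textbf{(b)}] If $d/(2+(1+\beta)^{-1})<\alpha\le d/2$, then for each
$\lambda>0$ there is a process $\tilde\gamma_X$ such that, for all
$T,\delta>0$,
\begin{equation}\label{convb}
\lim_{\eps\downarrow0}\ \sup_{t\le T}
P\big(|\tilde\gamma_{X,\eps}(t)-\tilde\gamma_X(t)|>\delta\big)=0 .
\end{equation}
For every $T>0$, almost surely,
\begin{equation}\label{tanakar}
\tilde\gamma_X(T)=\lambda\int_0^TX_t(F_t)\,dt-X_T(F_T)+M_T(F).
\end{equation}
Moreover, uniformly in $t\le T$, in probability,
\begin{equation}\label{ucp}
e^{-\lambda\eps}\tilde\gamma_{X,\eps}(t)+X_t(F^\eps_t)\ \longrightarrow\
\lambda\int_0^tX_s(F_s)\,ds+M_t(F)\qquad\text{as }\eps\downarrow0 .
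\end{equation}
\end{itemize}
Each term in \eqref{tanaka} and \eqref{tanakar} is almost surely finite.
\end{theorem}

This contains Theorem 1 of \cite{MV}, with one exception: there the supremum
in \eqref{convb} stands inside the probability. We do not prove that assertion,
because it is false.

\begin{theorem}\label{false}
In the setting of Theorem \ref{main}(b), let $\mu\ne0$ and $T>0$. Then
$\tilde\gamma_{X,\eps}$ does not converge uniformly on $[0,T]$ in probability
as $\eps\downarrow0$.
\end{theorem}

\begin{remark}
By \eqref{ucp}, the only obstruction to uniformity is the term $X_t(F_t)$.
Heuristically, a jump of mass $r$ at time $\tau$ adds to it a quantity of order
$r^2(t-\tau)^{2-\rho}$, which does not vanish as $t\downarrow\tau$ when
$\rho\ge2$. The step of \cite{MV} that fails is (3.16), where uniform
convergence of this term is stated without a separate proof. (We quote
\cite{MV} from its arXiv version.)
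\end{remark}

\begin{remark}
In the formulae displayed in \cite[Theorem 1]{MV}, the time variables of $M$
and $X$ in the last term are interchanged. The term that is derived and
estimated in the proof there, from (3.11) on, is $M_T(F)$, and we have written
it in that form.
\end{remark}

The main difficulty is to give a meaning to $M_T(F)$. In \cite{MV} this is done
by coupling $X$ with a truncated superprocess, extracting a fractional mixed
moment of the latter from its log-Laplace equation, and bounding the eight
resulting integrals. We need none of these steps. The stochastic integral
exists as soon as the random norm
\[
\|f\|_{X,T}=\Big(\int_0^TX_t(|f_t|^q)\,dt\Big)^{1/q}
\]
of the integrand is finite. Since $F$ is a mixture of the functions $S_uL$, it
is enough to bound their norms. The key observation, \eqref{key} below, is that
$\|S_uL\|_{X,T}$ is controlled, path by path, by the approximating SILT
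$\gamma_{X,u}(T)$ itself. So only the mean of $\gamma_{X,u}(T)$ has to be
estimated.

The other ingredients are known. From \cite{MV} we keep the idea of discarding
large jumps, and the passage to the limit in an approximate Tanaka formula,
which goes back to \cite{AL}. The bound \eqref{tau} is taken from He
\cite[Lemma 2.1]{He}. Lemma \ref{integral} is the analogue for $M$ of the
integrability criterion of Rosi\'nski and Woyczy\'nski \cite{RW} for stable
motion. Expressing a SILT as a squared $L^2$ norm is classical, see \cite{C}.

Section \ref{sec:proof} deduces Theorem \ref{main} from two estimates, which
are established in Section \ref{sec:est}. Theorem \ref{false} is proved in
Section \ref{sec:false}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We start with two routine lemmas of stochastic calculus.

\begin{lemma}\label{integral}
The local martingale $(M_t(f))_{t\le T}$ is well defined for every predictable
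$f$ with $\|f\|_{X,T}<\infty$ a.s. If $\|f^n\|_{X,T}\to0$ in probability for a
sequence of such integrands, then $\sup_{t\le T}|M_t(f^n)|\to0$ in probability.
\end{lemma}

\begin{proof}
For $a\ge0$ and $b>0$,
\[
\int_{\{ra\le b\}}(ra)^2\,r^{-2-\beta}dr=\frac{b^{2-q}a^q}{1-\beta},\qquad
\int_{\{ra>b\}}ra\;r^{-2-\beta}dr=\frac{b^{1-q}a^q}{\beta}.
\]
Stop at $\sigma=T\wedge\inf\{t:\|f\|_{X,t}\ge b\}$, so that
$\|f\|_{X,\sigma}\le b$, and split $rf$ according to whether $|rf|\le b$ or
$|rf|>b$. By \eqref{comp}, the integral of the first part against $N-\hat N$ is
a martingale with second moment at most $cb^2$. That of the second part is a
martingale with expected total variation at most $cb$. Letting $b\to\infty$
shows that $rf$ is integrable in the sense of \cite[Section II.1d]{JS}. Doob's
inequality gives $E\sup_{t\le\sigma}|M_t(f)|\le cb$, and so
\[
P\Big(\sup_{t\le T}|M_t(f)|>\delta\Big)\le cb/\delta+P(\|f\|_{X,T}\ge b),
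\]
with $c$ depending only on $\beta$. This proves the second claim.
\end{proof}

\begin{lemma}\label{product}
Let $(f_t)_{t\le T}$ be adapted, with continuous paths in $\mathcal C_0^2$.
Suppose that $f_t(x)=f_0(x)+\int_0^t\dot f_s(x)\,ds$, where each path of
$\dot f$ is bounded and measurable in $(s,x)$ and continuous in $x$. Then
almost surely
\[
X_t(f_t)=\mu(f_0)+\int_0^tX_s(\dot f_s+\Delta_\alpha f_s)\,ds+M_t(f)
\qquad\text{for all }t\le T.
\]
\end{lemma}

\begin{proof}
For $a<b$, \eqref{mp} gives
\[
X_b(\varphi)-X_a(\varphi)=\int_a^bX_s(\Delta_\alpha\varphi)\,ds
+M_b(1_{(a,b]}\varphi).
\]
This extends to $\mathcal F_a$-measurable random $\varphi\in\mathcal C_0^2$
taking finitely many values, and then by Lemma \ref{integral} to all such
$\varphi$. Divide $(0,t]$ into $n$ equal intervals, let
$(\underline s,\overline s]$ be the one containing $s$, and put
$f^n_s=f_{\underline s}$. On each interval $(a,b]$ take $\varphi=f_a$ and add
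$X_b(f_b-f_a)$ to both sides. Summing, we get
\[
X_t(f_t)-\mu(f_0)=\int_0^tX_{\overline s}(\dot f_s)\,ds
+\int_0^tX_s(\Delta_\alpha f^n_s)\,ds+M_t(f^n).
\]
Let $n\to\infty$. The first term on the right converges by right continuity of
$X$ and bounded convergence. The other two converge because $f^n_s\to f_s$ in
$\mathcal C_0^2$ uniformly in $s$; for the last one use Lemma \ref{integral}.
This proves the formula for each $t$, and both of its sides are right
continuous.
\end{proof}

We apply Lemma \ref{product} to $f=F^\eps$ with $\eps>0$. Here
$\dot f_s=G^{\lambda,\eps}*X_s$ and
$\Delta_\alpha f_s=\lambda F^\eps_s-e^{-\lambda\eps}S_\eps L_s$. By the
symmetry and the semigroup property of $p$,
\begin{equation}\label{square}
\gamma_{X,\eps}(t)=\int_0^tX_s(S_\eps L_s)\,ds=\tfrac12\|S_{\eps/2}L_t\|_2^2 .
\end{equation}
The lemma therefore yields the approximate Tanaka formula
\begin{equation}\label{approx}
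e^{-\lambda\eps}\tilde\gamma_{X,\eps}(t)
=\lambda\int_0^tX_s(F^\eps_s)\,ds-X_t(F^\eps_t)+M_t(F^\eps),\qquad t\ge0 .
\end{equation}

Let $\tau_K$ be the time of the first jump of $X$ of mass greater than $K$. By
\eqref{mean} and \eqref{comp},
\begin{equation}\label{tau}
P(\tau_K\le T)\le E\,N\big([0,T]\times\R^d\times(K,\infty)\big)
=\frac{\eta\,T\mu(1)}{qK^{q}},
\end{equation}
which tends to $0$ as $K\to\infty$. Hence estimates are needed only on the
events $\{\tau_K>T\}$. They are collected in the next proposition, whose proof
is deferred to Section \ref{sec:est}.

\begin{proposition}\label{est}
Let $\mu$ be as in Theorem \ref{main} and let $\rho<2+1/q$. Put $\theta=0$ if
$\rho<2$, and $\theta=1/q$ otherwise. Given $T,K>0$, there are $c$ and
$\kappa\in(0,1)$ such that, for all $u>0$ and $t\le T$,
\begin{align}
E\big[X_t(S_uL_t);\ \tau_K>T\big]&\le c\,(1+u^{-\theta}),\label{est1}\\
E\big[\|S_uL\|_{X,T};\ \tau_K>T\big]&\le c\,(1+u^{-\kappa}).\label{est2}
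\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(b)} We prove the assertions of (b) in the whole range $\rho<2+1/q$.
The functions $F^\eps$ are predictable and increase to $F$ as
$\eps\downarrow0$. By Minkowski's inequality and \eqref{est2},
\[
E\big[\|F\|_{X,T};\ \tau_K>T\big]
\le c\int_0^\infty e^{-\lambda u}(1+u^{-\kappa})\,du<\infty .
\]
In view of \eqref{tau}, $\|F\|_{X,T}<\infty$ a.s. Hence $M(F)$ is defined, and
$\|F-F^\eps\|_{X,T}\to0$ a.s.\ by dominated convergence. Lemma \ref{integral}
shows that $M(F^\eps)\to M(F)$ uniformly on $[0,T]$ in probability, and
H\"older's inequality gives
\[
\int_0^TX_s(F_s-F^\eps_s)\,ds\le L_T(1)^{\beta/q}\,\|F-F^\eps\|_{X,T}\to0 .
\]
Together with \eqref{approx}, this proves \eqref{ucp}.

For the remaining term, \eqref{est1} gives, for all $t\le T$,
\begin{align*}
E\big[X_t(F_t);\ \tau_K>T\big]
&\le c\int_0^\infty e^{-\lambda u}(1+u^{-\theta})\,du<\infty,\\
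E\big[X_t(F_t-F^\eps_t);\ \tau_K>T\big]
&\le c\int_0^\eps(1+u^{-\theta})\,du\to0 .
\end{align*}
Define $\tilde\gamma_X$ by \eqref{tanakar}. By the first bound and \eqref{tau},
the variables $\tilde\gamma_X(t)$, $t\le T$, are a.s.\ finite and form a tight
family. The second bound, \eqref{tau} and \eqref{ucp} give \eqref{convb} with
$e^{-\lambda\eps}\tilde\gamma_{X,\eps}$ in place of $\tilde\gamma_{X,\eps}$.
Tightness lets us drop the factor $e^{-\lambda\eps}$.

\textbf{(a)} Now $\rho<2$, so $\theta=0$. By \eqref{square}, \eqref{est1},
Fatou's lemma and \eqref{tau}, we have $\liminf_n\|S_{1/n}L_T\|_2<\infty$ a.s.
Fix such a path. A subsequence of $S_{1/n}L_T$ converges weakly in $L^2$, and
its limit $\ell_T$ is a density of $L_T$. For $t\le T$ we have $L_t\le L_T$, so
$L_t$ has a density $\ell_t$ with $0\le\ell_t\le\ell_T$. The map
$t\mapsto\ell_t$ is continuous in $L^1$, because
$\int|\ell_t-\ell_s|\,dx=|L_t(1)-L_s(1)|$. By domination it is continuous in
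$L^2$. Its range is thus compact, and the contractions $S_{\eps/2}$ converge to
the identity uniformly on it. By \eqref{square}, uniformly in $t\le T$,
\[
\gamma_{X,\eps}(t)\to\gamma_X(t):=\tfrac12\|\ell_t\|_2^2 .
\]
Finally, let $\eps\downarrow0$ in
\[
e^{-\lambda\eps}\big(\gamma_{X,\eps}(T)-\tilde\gamma_{X,\eps}(T)\big)
=\int_0^TX_s(G^{\lambda,\eps}*X_s)\,ds .
\]
The left side tends in probability to the finite limit
$\gamma_X(T)-\tilde\gamma_X(T)$. The right side increases to
$\int_0^TX_s(G^\lambda*X_s)\,ds$. So this integral is finite, and
\eqref{tanaka} follows from \eqref{tanakar}.
\end{proof}

\section{Proof of Proposition \ref{est}: estimation of the smoothed occupation
measure}\label{sec:est}

Note that in both cases $0\le\theta\le1/q$ and $\theta\le\rho<2+\theta$.

\begin{proof}[Proof of \eqref{est1}]
Fix $s\le T$, $v>0$ and $x\in\R^d$, and put $f_a=p_{v/2+s-a}(x-\cdot)$ for
$a\le s$. Then $\dot f+\Delta_\alpha f=0$, so by Lemma \ref{product}
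\[
S_{v/2}X_s(x)=S_{v/2+s}h(x)+M_s(f).
\]
Let $\xi$ be the part of the integral $M_s(f)$ that comes from $r\le K$. By
\eqref{comp} it has mean zero and variance $c\int_0^sE[X_a(f_a^2)]\,da$, with
$c=\eta K^{1-\beta}/(1-\beta)$. On $\{\tau_K>s\}$ the part coming from $r>K$
contains no jump, only the compensator with a minus sign, so it is
nonpositive. On this event, therefore,
\[
0\le S_{v/2}X_s(x)\le S_{v/2+s}h(x)+\xi .
\]
Square, take expectations, and integrate over $x$. Since
$\|p_t\|_2^2=p_{2t}(0)=ct^{-\rho}$ and $EX_a(1)=\mu(1)$, we obtain
\begin{equation}\label{second}
E\big[\|S_{v/2}X_s\|_2^2;\ \tau_K>s\big]\le\|h\|_2^2+c\int_0^T(v+a)^{-\rho}\,da .
\end{equation}

Now let $s\le t\le T$ and $v=u+t-s$. The Markov property and \eqref{mean} give
\[
E[X_t(S_uX_s)\mid\mathcal F_s]=X_s(S_vX_s)=\|S_{v/2}X_s\|_2^2 .
\]
As $\{\tau_K>T\}\subset\{\tau_K>s\}\in\mathcal F_s$, the right side of
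\eqref{second} is an upper bound for $E[X_t(S_uX_s);\,\tau_K>T]$. Integrating
over $s\in[0,t]$ and writing $b=t-s$, we find
\begin{align*}
E\big[X_t(S_uL_t);\ \tau_K>T\big]
&\le T\|h\|_2^2+c\int_0^T\!\!\int_0^T(u+a+b)^{-\rho}\,da\,db\\
&\le T\|h\|_2^2+c\,u^{-\theta}\int_0^T\!\!\int_0^T(a+b)^{\theta-\rho}\,da\,db .
\end{align*}
The last integral is finite because $\rho-\theta<2$.
\end{proof}

\begin{proof}[Proof of \eqref{est2}]
For $t\le T$ and $y\in\R^d$, the Cauchy--Schwarz inequality and \eqref{square}
give
\[
S_uL_t(y)\le(p_{u/2}*S_{u/2}L_T)(y)\le\|p_{u/2}\|_2\,\|S_{u/2}L_T\|_2
=\big(2p_u(0)\,\gamma_{X,u}(T)\big)^{1/2}.
\]
Write $(S_uL_t)^q=(S_uL_t)^\beta\,S_uL_t$ and apply this bound to the first
factor. By \eqref{square}, the integral of the second factor against
$X_t(dy)\,dt$ is $\gamma_{X,u}(T)$. Hence
\begin{equation}\label{key}
\|S_uL\|_{X,T}^{\,q}\le\big(2p_u(0)\big)^{\beta/2}\,
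\gamma_{X,u}(T)^{1+\beta/2}.
\end{equation}
By \eqref{square} and \eqref{est1},
$E[\gamma_{X,u}(T);\,\tau_K>T]\le c(1+u^{-\theta})$. Since $(1+\beta/2)/q<1$,
we may take the $q$th root in \eqref{key} and use Jensen's inequality:
\[
E\big[\|S_uL\|_{X,T};\ \tau_K>T\big]
\le c\,u^{-\beta\rho/(2q)}\,(1+u^{-\theta})^{(1+\beta/2)/q}
\le c\,(1+u^{-\kappa}).
\]
Here, because $\rho<2+\theta$ and $\theta\le1/q$,
\[
\kappa=\frac{\beta\rho+(2+\beta)\theta}{2q}<\frac\beta q+\theta\le1 .\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Failure of uniform convergence --- proof of Theorem \ref{false}}
\label{sec:false}

Let $\mu\neq0$ and $0<\eps\le T/2$. Put $\tau=\tau_1$ and $H=\{\tau\le T/2\}$.
The expected number of jumps computed in \eqref{tau} is positive, so $P(H)>0$.
On $H$, let $z$ be the site of the jump at time $\tau$, let $B$ be the ball
with center $z$ and radius $\eps^{1/\alpha}$, and set
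\[
w(t)=\int_\tau^tX_s(B)\,ds,\qquad W_\eps=\eps^{-1}w(\tau+\eps).
\]
Off $H$ put $W_\eps=0$. The next lemma says that, in any dimension, part of the
new mass stays in $B$ for a time of order $\eps$.

\begin{lemma}\label{atom}
$W_\eps$ does not tend to $0$ in probability as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
On $H$ we have $X_\tau\ge\delta_z$. For $0<t\le\eps$, the strong Markov
property, \eqref{mean} and scaling show that on $H$
\[
E[X_{\tau+t}(B)\mid\mathcal F_\tau]\ge S_t1_B(z)\ge\int_{|x|\le1}p_1(x)\,dx .
\]
So $EW_\eps$ is bounded away from $0$. As all the $W_\eps$ are dominated by the
integrable variable $\sup_{t\le T}X_t(1)$, the claim follows.
\end{proof}

By scaling, $p_u(x-y)\ge c\eps^{-\rho}$ for $x,y\in B$ and
$\eps\le u\le2\eps$. Consequently, on $H$,
\begin{equation}\label{lower}
(F^\eps_t-F^{2\eps}_t)(y)=\int_\eps^{2\eps}e^{-\lambda u}S_uL_t(y)\,du
\ge c\,\eps^{1-\rho}w(t),\qquad y\in B,\ t\ge\tau .
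\end{equation}

\begin{proof}[Proof of Theorem \ref{false}]
Suppose that $\tilde\gamma_{X,\eps}$ converges uniformly on $[0,T]$ in
probability. These processes are continuous, so the limit is a.s.\ bounded on
$[0,T]$, and $e^{-\lambda\eps}\tilde\gamma_{X,\eps}$ converges in the same
sense. By \eqref{ucp}, so does $X_t(F^\eps_t)$. In particular,
\[
D_\eps:=\sup_{t\le T}X_t(F^\eps_t-F^{2\eps}_t)\to0\quad\text{in probability.}
\]
On the other hand, integrating \eqref{lower} against $X_t(dy)\,dt$ over
$y\in B$ and $\tau\le t\le\tau+\eps$ gives, on $H$,
\[
\eps D_\eps\ge c\,\eps^{1-\rho}\int_\tau^{\tau+\eps}w(t)w'(t)\,dt
=\frac c2\,\eps^{3-\rho}\,W_\eps^2 .
\]
Since $\rho\ge2$, it follows that $W_\eps^2\le c\,\eps^{\rho-2}D_\eps\to0$ in
probability. This contradicts Lemma \ref{atom}.
\end{proof}

\begin{remark}
Although \eqref{key} looks crude, it gives the exact range of dimensions in
which $\|F\|_{X,T}$ is a.s.\ finite. Indeed, by \eqref{lower}, on $H$
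\[
\int_\tau^{\tau+\eps}X_t(F_t^q)\,dt\ge c\,\eps^{q(2+1/q-\rho)}\,W_\eps^{q+1}.
\]
If $\|F\|_{X,T}<\infty$ a.s., the left side tends to $0$, and Lemma \ref{atom}
forces $\rho<2+1/q$.
\end{remark}

\end{document}
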